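\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\sess}{\sigma_{\mathrm{ess}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Absence of intervals in the spectra]{Short proofs of absence of intervals in the spectra of Schr\"odinger operators with monotone quasiperiodic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kachkovskiy, Parnovski, and Shterenberg proved that a one-dimensional discrete Schr\"odinger operator has no intervals in its spectrum if it stays pure point along an interval of rank one perturbations. They deduced Cantor spectrum for sawtooth-type potentials with Diophantine frequencies. We give short direct proofs of both results, neither of which uses the theorem of Gordon and del Rio--Makarov--Simon. The proof of Cantor spectrum does not use localization either. It rests on eigenvalue interlacing and absence of absolutely continuous spectrum, and it applies to every irrational frequency.
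\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Cantor spectrum for monotone potentials}
Fix an irrational number $\alpha$ and a $1$-periodic function $f\colon\R\to[-\infty,+\infty)$, and consider on $\ell^2(\Z)$ the operators
\begin{equation}\label{eq_qp}
(H(x)\psi)(n)=\psi(n+1)+\psi(n-1)+f(x+n\alpha)\psi(n),\quad x\in\R.
\end{equation}
We use the terminology of \cite{KPS}. The function $f$ is {\it $\gamma$-monotone}, where $\gamma>0$, if
$$
f(x')-f(x)\ge\gamma(x'-x)\quad\text{for}\quad 0\le x<x'<1.
$$
Such a function is {\it sawtooth-type} if it is bounded and continuous on $[0,1)$, and {\it Maryland-type} if it maps $(0,1)$ onto $\R$. The value $f(0)=-\infty$ is allowed. A site with infinite potential is deleted, which amounts to a Dirichlet condition there.

The following was proved for Diophantine $\alpha$ in \cite[Theorem 1.1]{KPS}.

\begin{thm}\label{th_sawtooth}
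If $f$ is sawtooth-type, then $\sigma(H(x))$ is a Cantor set for every irrational $\alpha$ and every $x$.
\end{thm}

The general form of this result involves the Lyapunov exponent $L(E)$ of \eqref{eq_qp}.

\begin{thm}\label{th_general}
Let $\alpha$ be irrational, and let $f$ be $\gamma$-monotone with $\log(1+|f|)\in L^1(0,1)$. Suppose that $L(E)>0$ for almost every $E$ in an open interval $J$. Then, for every $x$, the set $\sigma(H(x))\cap J$ contains an interval exactly when $f$ is Maryland-type.
\end{thm}

This contains \cite[Theorem 2.10]{KPS}, where it is assumed that $L(E)>\beta(\alpha)$ on $J$, with $\beta(\alpha)\ge0$ the exponential rate of rational approximation of $\alpha$. For Maryland-type $f$ the spectrum is $\R$ by \cite{K}. As in \cite{KPS}, this direction is quoted, and the content of the theorem is the converse.

The proof in \cite{KPS} depends on two substantial results: the localization theorem of \cite{JK2} and the theorem of Gordon \cite{G} and del Rio--Makarov--Simon \cite{DMS} on generic rank one perturbations. Recently, Jitomirskaya and Stoiber \cite{JS} obtained Cantor spectrum for all irrational $\alpha$ when, in addition to $\gamma$-monotonicity and logarithmic integrability, $f$ is bounded below and $(f+i)^{-1}$ is H\"older continuous on $[0,1)$. For H\"older exponents above $1/2$, their proof avoids both of these results. They use positivity of $L$ and exponential bounds on Dirichlet eigenfunctions to find gaps of length $c/q$ for the $q$-periodic approximants. They then prove two continuity estimates for the spectrum, which give an error $o(1/q)$ for Diophantine and non-Diophantine $\alpha$, respectively.

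Our proof has several ingredients in common with \cite{JS}: interlacing, eigenvalue spacing of order $\gamma/q$ (an idea going back to \cite{JK1}), non-vanishing of a spectral measure, and trial functions in the spirit of \cite{AMS}. The simplification is that an error $O(1/q)$, with any constant, turns out to be enough. On an interval of spectrum, it forces a spectral shift function to be less than $1$. In the absence of absolutely continuous spectrum this function takes only the values $0$ and $1$, so it must vanish, and this is impossible. We therefore need no lower bounds on gaps, no exponential estimates, and no arithmetic cases. Regularity of $f$ plays no role, because finite volume potentials are compared only by inequalities. Apart from textbook spectral theory, the one external input is absence of absolutely continuous spectrum (Proposition \ref{prop_ac}). For Theorem \ref{th_sawtooth} it comes from \cite{DK}, on which both earlier proofs also rely.

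\subsection{Stable point spectrum and absence of intervals}
Let $V\colon\Z\to\R$ be arbitrary, possibly unbounded, and let
\begin{equation}\label{eq_h}
H=\Delta+V,\qquad(\Delta\psi)(n)=\psi(n+1)+\psi(n-1),\qquad P\psi=\psi(0)e_0,
\end{equation}
where $\{e_n\}$ is the standard basis of $\ell^2(\Z)$. The main abstract result of \cite{KPS}, Theorem 1.4 there, is the following.

\begin{thm}\label{th_abstract}
Let $J$ be an open interval and $t_0>0$. If $H+tP$ has pure point spectrum in $J$ for each $t\in[0,t_0)$, then $\sigma(H)\cap J$ contains no interval.
\end{thm}

In \cite{KPS}, the theorem of \cite{G,DMS} is applied on the cyclic subspace of $e_0$, and the orthogonal complement is treated by a separate estimate on eigenvalue repulsion. We give a complete proof with one application of Baire's theorem and no decomposition of the space. Using Baire category to find a continuous branch of eigenvalues is Gordon's idea \cite{G,G2}, and identity \eqref{eq_pair} below is part of his method. The argument here is short because a countable cover by balls produces the branch at once, and a Wronskian then excludes it.

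\subsection{Structure of the paper}
Section 2 contains a lemma common to both arguments and the proof of Theorem \ref{th_abstract}. Theorems \ref{th_sawtooth} and \ref{th_general} are proved in Section 3, independently of Theorem \ref{th_abstract}. The gap filling results of \cite{KPS} are a separate matter and are not considered here.

\section{Rank one perturbations and absence of intervals}

\subsection{The spectral measure at the origin}
The vector $e_0$ need not be cyclic. The following consequence of standard Weyl theory is a sufficient substitute.

\begin{lem}\label{lem_mass}
Let $H=\Delta+V$ act on $\Z$ or on a half-line containing $0$, and let $\mu$ be the spectral measure of $e_0$. Then $\mu(I)>0$ for every open interval $I\subset\sess(H)$.
\end{lem}

\begin{proof}
Let $H_\pm$ be the restrictions of $H$ to the sites with $\pm n>0$, and let $m_\pm(z)=\langle(H_\pm-z)^{-1}e_{\pm1},e_{\pm1}\rangle$, with $m_\pm=0$ if there are no such sites. By the Schur complement formula, $G(z)=\int(E-z)^{-1}d\mu(E)$ satisfies
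$$
-1/G(z)=z-V(0)+m_+(z)+m_-(z),\quad\im z>0.
$$
If $\mu(I)=0$, then $G$ is analytic across $I$, and is real and non-zero on some open interval $I'\subset I$. Hence $0\le\im m_\pm(E+i\ep)\le\im(-1/G(E+i\ep))\to0$ as $\ep\downarrow0$, locally uniformly in $E\in I'$. Since $e_{\pm1}$ is cyclic for $H_\pm$, neither of these operators has spectrum in $I'$. By Weyl's theorem, $I'\cap\sess(H)=\varnothing$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{th_abstract}}
Suppose that $\sigma(H)\cap J$ contains a compact interval $K$ of positive length, and write $H_t=H+tP$. Then $K\subset\sess(H)=\sess(H_t)$. By Lemma \ref{lem_mass} and the pure point assumption, for every $t\in(0,t_0)$ there is a real $\psi\in\ell^2(\Z)$ such that
\begin{equation}\label{eq_eigen}
H_t\psi=E\psi,\qquad E\in K,\qquad\psi(0)=1.
\end{equation}
Cover the real space $\ell^2(\Z)$ by countably many closed balls $B_k$ of diameter $1$. Let $T_k$ be the set of $t\in(0,t_0)$ for which \eqref{eq_eigen} has a solution with $\psi\in B_k$. This set is closed in $(0,t_0)$, because $K$ is compact, $B_k$ is weakly compact, and the difference equation passes to pointwise limits. By Baire's theorem, some $T_k$ contains an open interval $T$.

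For each $t\in T$, choose a solution $(E_t,\psi_t)$ with $\psi_t\in B_k$. For $s,t\in T$,
\begin{equation}\label{eq_pair}
(E_t-E_s)\langle\psi_t,\psi_s\rangle=\langle H_t\psi_t,\psi_s\rangle-\langle\psi_t,H_s\psi_s\rangle=t-s.
\end{equation}
Since $\|\psi_t\|,\|\psi_s\|\ge1$ and $\|\psi_t-\psi_s\|\le1$, we have $\langle\psi_t,\psi_s\rangle\ge1/2$. Thus $0<E_t-E_s\le2(t-s)$ for $s<t$, and the numbers $E_t$ fill an interval in $K$.

The eigenvalues of $H$ are dense in $K$, so $H\varphi=E_t\varphi$ for some $t\in T$ and some real non-zero $\varphi\in\ell^2(\Z)$. As in \eqref{eq_pair},
$$
t\varphi(0)=\langle H_t\psi_t,\varphi\rangle-\langle\psi_t,H\varphi\rangle=0,
$$
and hence $\varphi(0)=0$. The Wronskian $\varphi(n+1)\psi_t(n)-\varphi(n)\psi_t(n+1)$ is constant for $n\ge0$ and tends to zero. Its value at $n=0$ is $\varphi(1)$. Therefore $\varphi(0)=\varphi(1)=0$ and $\varphi=0$, a contradiction.\qed

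\section{Operators with $\gamma$-monotone potentials}

In this section, $\alpha$ is irrational and $f$ is $\gamma$-monotone. Theorems \ref{th_sawtooth} and \ref{th_general} will follow from the next statement.

\begin{thm}\label{th_ac}
Suppose that $f$ is not Maryland-type and that none of the operators $H(x)$ has absolutely continuous spectrum in an open interval $J$. Then none of the sets $\sigma(H(x))\cap J$ contains an interval.
\end{thm}

\subsection{Trial functions}
We begin with two known facts, with proofs for completeness. For the first one, compare \cite[Lemma 2.8]{KPS}.

\begin{lem}\label{lem_sigma}
All operators $H(x)$ and their restrictions to half-lines have the same essential spectrum $\Sigma$. If $f$ is finite and right continuous on $x+\alpha\Z$, then $\sigma(H(x))=\Sigma$.
\end{lem}

\begin{proof}
The function $g=(f+i)^{-1}$ has bounded variation on $[0,1)$, so the jumps $d_n=|g(x+n\alpha+0)-g(x+n\alpha)|$ tend to zero as $|n|\to\infty$. Let $E\in\sess(H(x))$ and $0<\ep<1$. Take a finitely supported unit vector $\varphi$ with $\|(H(x)-E)\varphi\|<\ep$, located away from any deleted site and so far from the origin that $d_n<\ep$ on $\supp\varphi$. Write $\varphi(n)=g(x+n\alpha)h(n)$ with $\supp h=\supp\varphi$. Then $\|h\|\le|E|+4$.

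Given $x'$, there are arbitrarily large $m$ of either sign such that $\varphi'(n)=g(x'+(m+n)\alpha)h(n)$ satisfies $\|\varphi'-\varphi\|\le\ep\|h\|$: take $x'+m\alpha$ just to the right of $x$ modulo $1$. Then
$$
(H(x'+m\alpha)-E)\varphi'=(H(x)-E)\varphi+(\Delta-E-i)(\varphi'-\varphi)=O(\ep).
$$
Translating $\varphi'$ by $m$, we obtain Weyl sequences for $H(x')$ escaping to either end of $\Z$. This proves the first claim. Under the assumption of the second claim, all $d_n$ vanish, and the same argument applies to every $E\in\sigma(H(x))$.
\end{proof}

The second fact is the cutoff argument of \cite{AMS}.

\begin{lem}\label{lem_trial}
Let $H$ be as in \eqref{eq_h}, $E\in\sigma(H)$, and $\ell$ a positive integer. There are $k\in\Z$ and $\varphi\ne0$, supported in $(k-\ell,k+\ell)$, such that $\|(H-E)\varphi\|\le4\ell^{-1}\|\varphi\|$.
\end{lem}

\begin{proof}
Let $\chi_k(n)=\max\{\ell-|n-k|,0\}$. For each $n$,
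$$
S:=\sum_k\chi_k(n)^2\ge2\ell^3/3,\qquad\sum_k(\chi_k(n\pm1)-\chi_k(n))^2=2\ell.
$$
Take a unit vector $u$ with $\|(H-E)u\|\le1/(2\ell)$. Then $\sum_k\|\chi_ku\|^2=S$. Writing $(H-E)\chi_ku=\chi_k(H-E)u+[\Delta,\chi_k]u$, we get
$$
\Big(\sum_k\|(H-E)\chi_ku\|^2\Big)^{1/2}\le\frac{\sqrt S}{2\ell}+2\sqrt{2\ell}<\frac{4\sqrt S}{\ell}.
$$
Hence one of the vectors $\chi_ku$ has the required property.
\end{proof}

\subsection{Interlacing}
Denote by $\lambda_1(M)\le\lambda_2(M)\le\ldots$ the eigenvalues of a real symmetric matrix $M$. Let $C$ be a real symmetric $q\times q$ Toeplitz matrix, and abbreviate $\lambda_k(v)=\lambda_k(C+\diag v)$. Then
\begin{align}
v_j\le w_j\ \text{ for all }j\quad&\Longrightarrow\quad\lambda_k(v)\le\lambda_k(w)\ \text{ for all }k,\label{eq_minmax}\\
v_j+c\le w_{j+1}\ \text{ for all }j<q\quad&\Longrightarrow\quad\lambda_k(v)+c\le\lambda_{k+1}(w)\ \text{ for all }k<q.\label{eq_shift}
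\end{align}
The first implication is the min-max principle. For the second, remove the last row and column from $C+\diag v$, and the first row and column from $C+\diag w$. The resulting matrices satisfy $M+c\le M'$, while Cauchy interlacing gives $\lambda_k(v)\le\lambda_k(M)$ and $\lambda_k(M')\le\lambda_{k+1}(w)$. By passing to the limit, we may allow the first entries to be $-\infty$. In that case the first site is deleted and $\lambda_1=-\infty$.

From now on, assume that $f$ is not Maryland-type. Then $f$ jumps at some $y\in(0,1)$, or $f(0+0)>-\infty$, or $f(1-0)<+\infty$. In the last two cases, put $y=0$ and $y=1$, respectively. Identify the circle $\R/\Z$ with $[0,1)$, or with $(0,1]$ if $y=1$. In each case, there are real numbers $t_1<t_2$ such that the functions $f_1,f_2$, obtained from $f$ by changing its value at $y$ to $t_1,t_2$, are $\gamma$-monotone on this interval.

By Hurwitz's theorem, there are coprime $p,q$ with $q\ge30$ arbitrarily large and $\delta:=|q\alpha-p|<1/(2q)$. For such $q$,
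\begin{equation}\label{eq_sep}
\dist(n\alpha,\Z)\ge1/q-\delta>1/(2q)>\delta,\qquad0<|n|<q.
\end{equation}
Let $W\ni0$ be a set of $q$ consecutive integers. By a {\it ring} we mean a Schr\"odinger operator on $\ell^2(W)$ with periodic boundary conditions. Let $R_1,R_2$ be the rings with potentials $f_1(y+n\alpha)$ and $f_2(y+n\alpha)$, so that $R_2=R_1+(t_2-t_1)P$. Define
$$
\Gamma_W=\bigcup_{k=1}^q\big(\lambda_k(R_1),\lambda_k(R_2)\big).
$$
The points $y+n\alpha$, $n\in W$, cut the circle into $q$ open arcs. Let $U_n$ be the arc that starts at $y+n\alpha$, and read its index modulo $q$.

\begin{lem}\label{lem_ring}
\hfill
\begin{enumerate}
\item The intervals forming $\Gamma_W$ are at distance at least $\gamma/(2q)$ from one another.
\item If $x_n\in U_n\cap(0,1)$ for each $n\in W$, then the ring with potential $f(x_n)$ has no eigenvalues in $\Gamma_W$.
\end{enumerate}
\end{lem}

\begin{proof}
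Since $\delta<1/(2q)$, the points $y+n\alpha$, $n\in W$, have the same cyclic order as the points $np/q$. So do the points $x_n$. In each of the three rings, number the sites by $j=1,\ldots,q$ in the increasing order of the corresponding points. Then $j\equiv np+\mathrm{const}\pmod q$, so the Laplacian always becomes the same circulant matrix $C$, which connects $j$ with $j\pm p$ modulo $q$. Let $v^1,v^2,w$ be the potentials of $R_1$, $R_2$, and the ring in (2), in this numbering.

By \eqref{eq_sep} and $\gamma$-monotonicity, $v^2_j+\gamma/(2q)\le v^1_{j+1}$. Thus \eqref{eq_shift} gives $\lambda_k(v^2)+\gamma/(2q)\le\lambda_{k+1}(v^1)$, which is (1).

The points $x_n$ alternate with the points $y+n\alpha$. Depending on which family comes first, we have either $v^2_j\le w_j\le v^1_{j+1}$ for all $j$, or $v^2_{j-1}\le w_j\le v^1_j$ for all $j$, where terms with indices $0$ and $q+1$ are omitted. By \eqref{eq_minmax} and \eqref{eq_shift}, the eigenvalues satisfy the same inequalities:
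$$
\lambda_k(v^2)\le\lambda_k(w)\le\lambda_{k+1}(v^1)\quad\text{or, respectively,}\quad\lambda_{k-1}(v^2)\le\lambda_k(w)\le\lambda_k(v^1).
$$
In both cases $\lambda_k(w)\notin\Gamma_W$.
\end{proof}

We now place a trial function for $H(x)$ inside a ring as in (2). A given $W$ may not allow this, but one of two fixed choices always does. Put $\ell=\lfloor q/6\rfloor$, and let $W$ and $W'$ be the sets of $q$ consecutive integers starting at $-\ell$ and $-4\ell$. Both contain all sites with $|n|\le\ell$.

\begin{lem}\label{lem_close}
Every $E\in\Sigma$ lies within distance $30/q$ of the complement of $\Gamma_W\cap\Gamma_{W'}$.
\end{lem}

\begin{proof}
Fix $x\notin\{0,y\}+\alpha\Z+\Z$. Apply Lemma \ref{lem_trial} to $H(x)$ and $E$, obtaining $\varphi$ and $k$, and let $\Lambda=[k-\ell,k+\ell]\cap\Z$.

Let $B$ be the closed arc of length $\delta$ between $y-\ell\alpha$ and $y+(q-\ell)\alpha$, and let $B'=B-3\ell\alpha$ be the corresponding arc for $W'$. The set $x+\Lambda\alpha$ cannot meet both arcs. Indeed, $x+n\alpha\in B$ and $x+n'\alpha\in B'$ with $n,n'\in\Lambda$ would give
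$$
\dist((n'-n+3\ell)\alpha,\Z)\le\delta,\qquad\ell\le n'-n+3\ell\le5\ell<q,
$$
contrary to \eqref{eq_sep}. Suppose that it misses $B$. The other case is the same with $W'$ in place of $W$.

Rotation by $\alpha$ changes the set $y+W\alpha$ only by moving the point $y-\ell\alpha$ to the other end of $B$. By \eqref{eq_sep}, $B$ contains no further point of this set. Hence $U_n+\alpha\subset U_{n+1}\cup B$ for all $n$. It follows that the points $x+n\alpha$, $n\in\Lambda$, lie in arcs with consecutive indices $U_m,U_{m+1},\ldots,U_{m+2\ell}$. Choose one point of $(0,1)$ in each remaining arc. We obtain a ring $R$ as in Lemma \ref{lem_ring}(2) whose potential on $2\ell+1$ consecutive sites is that of $H(x)$ on $\Lambda$. Moving $\varphi$ to these sites shows that $\dist(E,\sigma(R))\le4/\ell\le30/q$. By Lemma \ref{lem_ring}(2), $\sigma(R)$ is disjoint from $\Gamma_W$.
\end{proof}

\subsection{Proof of Theorem \ref{th_ac}}
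Suppose that some $\sigma(H(x))\cap J$ contains a bounded open interval $I$. Then $I\subset\Sigma$. Let $A$ be the Schr\"odinger operator with potential $f_1(y+n\alpha)$. If it has a deleted site, keep only the half-line containing $0$. Essential and absolutely continuous spectra are stable under finite rank perturbations, so $I\subset\sess(A)$ by Lemma \ref{lem_sigma}, and $A$ has no absolutely continuous spectrum in $I$. Let $\mu$ be the spectral measure of $e_0$ for $A$, and put
$$
D(z)=1+(t_2-t_1)\int\frac{d\mu(E)}{E-z},\qquad\xi(E)=\frac1\pi\arg D(E+i0)\in[0,1].
$$
Thus $\xi$ is the spectral shift function of the pair $A$, $A+(t_2-t_1)P$; see \cite[Chapter 11]{Simon}. The bounded harmonic function $\frac1\pi\arg D$ in the upper half-plane is the Poisson integral of $\xi$. The boundary values of the Herglotz function $D$ are finite and non-zero almost everywhere. They are real almost everywhere on $I$, because $\mu$ is singular there. Therefore
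\begin{equation}\label{eq_01}
\xi(E)\in\{0,1\}\quad\text{for almost every }E\in I.
\end{equation}

\smallskip
\noindent{\it Step 1: $\one_{\Gamma_W}$ and $\one_{\Gamma_{W'}}$ converge to $\xi$ weak-$*$ in $L^\infty(\R)$ as $q\to\infty$.} For $\im z>0$,
$$
D_W(z):=1+(t_2-t_1)\langle(R_1-z)^{-1}e_0,e_0\rangle=\frac{\det(R_2-z)}{\det(R_1-z)}=\exp\int_{\Gamma_W}\frac{dE}{E-z},
$$
so $\frac1\pi\arg D_W$ is the Poisson integral of $\one_{\Gamma_W}$. If $u$ is finitely supported, then $(R_1-z)u=(A-z)u$ for large $q$. These vectors are dense and the resolvents are bounded by $1/\im z$, so $D_W(z)\to D(z)$. Every weak-$*$ limit point of $\one_{\Gamma_W}$ thus has the same Poisson integral as $\xi$, and so equals $\xi$. The same applies to $W'$.

\smallskip
\noindent{\it Step 2: $\xi<1$ almost everywhere on $I$.} Let $I'\subset I$ be an open interval. The components of $\Gamma_W\cap\Gamma_{W'}\cap I'$ have length at most $60/q$ by Lemma \ref{lem_close}, and they are at least $\gamma/(2q)$ apart by Lemma \ref{lem_ring}(1). Their total length is therefore at most $\theta|I'|+O(1/q)$, where $\theta=120/(120+\gamma)<1$. Consequently,
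$$
|\Gamma_W\cap I'|+|\Gamma_{W'}\cap I'|\le|I'|+|\Gamma_W\cap\Gamma_{W'}\cap I'|\le(1+\theta)|I'|+O(1/q).
$$
By Step 1, $2\int_{I'}\xi(E)\,dE\le(1+\theta)|I'|$. Since $I'$ is arbitrary, $\xi\le(1+\theta)/2$ almost everywhere on $I$.

\smallskip
In view of \eqref{eq_01}, $\xi=0$ almost everywhere on $I$. Hence $\im\log D(z)\to0$ as $z$ approaches any point of $I$. By the reflection principle, $\log D$ continues analytically across $I$ and is real there. So does $D$, which means that $\mu(I)=0$. This contradicts Lemma \ref{lem_mass}.\qed

\subsection{Conclusion of the proofs of Theorems \ref{th_sawtooth} and \ref{th_general}}
It remains to check the hypothesis of Theorem \ref{th_ac}. We use the following published results.

\begin{prop}\label{prop_ac}
\hfill
\begin{enumerate}
\item {\rm(Damanik--Killip \cite[Theorem 1]{DK}.)} If $f$ is bounded and has a single, non-removable, discontinuity on $\R/\Z$, then no $H(x)$ has absolutely continuous spectrum.
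\item {\rm(Simon--Spencer \cite{SS}; see \cite[Theorem 4.1]{LS}.)} A discrete half-line Schr\"odinger operator with unbounded potential has no absolutely continuous spectrum.
\item {\rm(Ishii--Pastur; see \cite[Chapter 9]{CFKS}.)} If $f$ is bounded on $(0,1)$ and $L>0$ almost everywhere on $J$, then for almost every $x$ the operator $H(x)$ has no absolutely continuous spectrum in $J$.
\item {\rm(Last--Simon \cite[Theorem 1.4]{LS}.)} Let $V$ be bounded on $\{1,2,\ldots\}$, and let $V(\cdot+n_j)\to\tilde V$ pointwise, where $n_j\to+\infty$. Then the absolutely continuous spectrum of the half-line operator $\Delta+V$ is contained in that of $\Delta+\tilde V$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{th_sawtooth}]
By Proposition \ref{prop_ac}(1) and Theorem \ref{th_ac}, the compact set $\sigma(H(x))$ contains no interval. Since $f$ is right continuous, Lemma \ref{lem_sigma} gives $\sigma(H(x))=\sess(H(x))$. An isolated point of the spectrum would be an eigenvalue of multiplicity at most two, and so would not belong to the essential spectrum. Hence there are no isolated points.
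\end{proof}

\begin{proof}[Proof of Theorem \ref{th_general}]
If $f$ is Maryland-type, then $\Sigma=\R$ by \cite{K}. Otherwise, by Theorem \ref{th_ac}, it suffices to show for each $x$ that the restrictions of $H(x)$ to $n>N$ and to $n<-N$ have no absolutely continuous spectrum in $J$. Here $N$ is chosen so that neither half-line contains a deleted site. If $f$ is unbounded on $(0,1)$, this follows from Proposition \ref{prop_ac}(2). If $f$ is bounded on $(0,1)$, use (3) to choose $x_0$ such that $H(x_0)$ has no absolutely continuous spectrum in $J$ and $x_0+\alpha\Z$ avoids the countably many discontinuities of $f$. The potential of $H(x_0)$ is a pointwise limit of translates of the potential of $H(x)$, in either direction. Applying (4) on both half-lines completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AMS} Avron~J., van Mouche~P., Simon~B., {\it On the measure of the spectrum for the almost Mathieu operator}, Comm. Math. Phys. 132 (1990), 103--118.
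\bibitem{CFKS} Cycon~H., Froese~R., Kirsch~W., Simon~B., Schr\"odinger Operators with Application to Quantum Mechanics and Global Geometry, Springer, 1987.
\bibitem{DK} Damanik~D., Killip~R., {\it Ergodic potentials with a discontinuous sampling function are non-deterministic}, Math. Res. Lett. 12 (2005), 187--192.
\bibitem{DMS} del Rio~R., Makarov~N., Simon~B., {\it Operators with singular continuous spectrum. II. Rank one operators}, Comm. Math. Phys. 165 (1994), 59--67.
\bibitem{G} Gordon~A.~Ya., {\it Pure point spectrum under 1-parameter perturbations and instability of Anderson localization}, Comm. Math. Phys. 164 (1994), 489--505.
\bibitem{G2} Gordon~A.~Ya., {\it A spectral alternative for continuous families of self-adjoint operators}, J. Spectr. Theory 3 (2013), no. 2, 129--145.
\bibitem{JK1} Jitomirskaya~S., Kachkovskiy~I., {\it All couplings localization for quasiperiodic operators with Lipschitz monotone potentials}, J. Eur. Math. Soc. 21 (2019), no. 3, 777--795.
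\bibitem{JK2} Jitomirskaya~S., Kachkovskiy~I., {\it Sharp arithmetic localization for quasiperiodic operators with monotone potentials}, preprint (2024), \url{https://arxiv.org/abs/2407.00703}.
\bibitem{JS} Jitomirskaya~S., Stoiber~T., {\it Large gaps and the ten martini problem for monotone quasiperiodic Schr\"odinger operators}, preprint (2026), \url{https://arxiv.org/abs/2611.21544}.
\bibitem{K} Kachkovskiy~I., {\it Localization for quasiperiodic operators with unbounded monotone potentials}, J. Funct. Anal. 277 (2019), no. 10, 3467--3490.
\bibitem{KPS} Kachkovskiy~I., Parnovski~L., Shterenberg~R., {\it On gaps in the spectra of quasiperiodic Schr\"odinger operators with discontinuous monotone potentials}, Int. Math. Res. Not. 2025, no. 7, rnaf085. Statements are numbered as in \url{https://arxiv.org/abs/2407.00705}.
\bibitem{LS} Last~Y., Simon~B., {\it Eigenfunctions, transfer matrices, and absolutely continuous spectrum of one-dimensional Schr\"odinger operators}, Invent. Math. 135 (1999), 329--367.
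\bibitem{Simon} Simon~B., Trace Ideals and Their Applications, Second Edition, AMS, 2005.
\bibitem{SS} Simon~B., Spencer~T., {\it Trace class perturbations and the absence of absolutely continuous spectra}, Comm. Math. Phys. 125 (1989), no. 1, 113--125.
\end{thebibliography}
\end{document}
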